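\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{conji}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{\mathscr O}
\newcommand{\cN}{\mathscr N}
\newcommand{\cW}{\mathscr W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Aff}{\mathbf A}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\isom}{\simeq}
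\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[Frobenius liftings and rational curves]{Frobenius liftings and rational curves:\\ Surfaces and Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Achinger, Witaszek, and Zdanowicz on Frobenius liftable surfaces and Fano threefolds. It uses neither the classification of Fano threefolds nor a lifting to characteristic zero, and so it works in every characteristic with no boundedness hypothesis. The main observation is that a divisor covered by non-free rational curves is compatible with every Frobenius lifting.
\end{abstract}

\maketitle

\section{Introduction}

A smooth variety $X$ over an algebraically closed field $k$ of characteristic $p>0$ is \emph{$F$-liftable} if it has a \emph{Frobenius lifting}, that is, a flat lifting $\wt X$ to $W_2(k)$ with an endomorphism $\wt F$ reducing to the absolute Frobenius. Toric varieties and ordinary abelian varieties are $F$-liftable, and Achinger, Witaszek, and Zdanowicz predicted that all projective examples are built from these.

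\begin{conji}[{\cite[Conjecture~1]{AWZ1}}] \label{conj}
Every smooth projective $F$-liftable variety $X$ has a finite \'etale Galois cover whose Albanese morphism is a toric fibration. In particular, a simply connected such $X$ is toric.
\end{conji}

\noindent
The main result of \cite{AWZ2}, its Theorem~1, confirms this in dimension at most two, and for Fano threefolds when $p\gg0$ under a boundedness hypothesis. The purpose of this article is to give a simpler proof, in which these two restrictions never arise.

\begin{thmi} \label{thmi:main}
In every characteristic $p>0$, Conjecture~\ref{conj} holds for
\begin{enumerate}[(1)]
\item varieties of dimension at most two (see Theorem~\ref{thm:surfaces}), and
\item Fano threefolds, in which case $X$ is toric (see Theorem~\ref{thm:fano3}).
\end{enumerate}
\end{thmi}

The proof of (2) in \cite{AWZ2} lifts $X$ to characteristic zero, consults the Mori--Mukai tables, returns to characteristic $p$ by a Hilbert scheme argument, and excludes the remaining varieties case by case. Kawakami and Totaro \cite{KT,Totaro} later treated the parallel problems for endomorphisms and for images of toric varieties in all characteristics, using Bott vanishing and its logarithmic variant. That route rests on Tanaka's classification of Fano threefolds in characteristic $p$, and on an examination of the nineteen non-toric ones which satisfy Bott vanishing.

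We argue instead by induction on the Picard rank, one extremal contraction at a time. In place of the tables we use three statements, each valid in all dimensions.

\begin{thmi} \label{thmi:tools}
Let $X$ be a smooth projective $F$-liftable variety.
\begin{enumerate}[(a)]
\item If $X$ is the blow-up of a smooth toric variety along a smooth subvariety, then $X$ is toric (Corollary~\ref{cor:toric-blowup}).
\item If $X$ is a $\PP^1$-bundle, then it acquires two disjoint sections over a finite \'etale cover of the base (Proposition~\ref{prop:p1}).
\item If $X$ is Fano of Picard rank one, then $X$ is a projective space (Theorem~\ref{thm:rank-one}).
\end{enumerate}
\end{thmi}

\noindent
Parts (a) and (c) have a common source. A comparison of degrees on $\PP^1$ shows that the map $\xi=\frac1p\wt F^*$ on one-forms vanishes to order $p-1$, in certain directions, along every non-free rational curve (Proposition~\ref{prop:nonfree}). The same fact excludes singular fibers in extremal conic bundles. Part (b) is an elementary argument with the roots of a binary form.

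Several ideas below come from earlier work. The map $\xi$ and its determinant are the basic tools of \cite{DI,MS,BTLM}. Compatible subvarieties, their relation to blow-ups, and relative $F$-splittings are studied in \cite[\S\S3--4]{AWZ2}. Part (c) was proved for nef $T_X$ in \cite[\S6]{AWZ1}, from which we take the plan of restricting $\xi$-fixed forms to rational curves and concluding by Mori's theorem. Our addition is the control of non-free curves, which recalls the study of branch divisors of webs in \cite{HM,HN}. Part (b) is announced for $\PP^1$-bundles over $\PP^n$ at the end of \cite[\S7]{AWZ2}, and its proof uses the constancy of invariants in the manner of \cite{Amerik}. Theorem~\ref{thm:toric}, which underlies (a), is due to Kawakami, Sarkar, and Witaszek \cite{KSW} for divisors in $\PP^n$; see \cite{LM,MY} for the analogue for endomorphisms of complex projective space. Lemma~\ref{lem:ray} is an argument of Mori and Mukai \cite{MM}, and extremal contractions were applied to endomorphisms of complex Fano threefolds in \cite{MZZ}.

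No result of \cite{AWZ1,AWZ2} is assumed. Beyond textbook material, we quote Mori's characterization of $\PP^n$, the description of extremal contractions of smooth threefolds by Mori and Koll\'ar, and, as in \cite{AWZ2}, the theorem of Mehta and Srinivas for surfaces with torsion canonical class.

\medskip
\noindent\emph{All varieties and subvarieties are integral and defined over $k$. A rational curve on $X$ is a non-constant map $f\colon\PP^1\to X$. It is free if $f^*T_X$ is nef, and very free if $f^*T_X$ is ample.}

\section{The $p$-linear map associated to a Frobenius lifting} \label{s:xi}

In this section we collect the standard facts that we need. Let $X$ be a smooth variety of dimension $n$ with a Frobenius lifting, and write $\Omega=\Omega^1_X$. The additive map $\xi=\frac1p\wt F^*\colon\Omega\to\Omega$ is \emph{$p$-linear}, meaning that $\xi(f\eta)=f^p\xi(\eta)$. If $\tilde f$ lifts a local function $f$ and $\wt F^*\tilde f=\tilde f^p+pg$, then
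\begin{equation} \label{eq:xi}
  \xi(df)=f^{p-1}df+dg .
\end{equation}
A $p$-linear map $E\to E'$ of vector bundles is the same as a linear map $F^*E\to E'$, so it has exterior powers and can be pulled back along any morphism. In particular, we obtain $\det\xi\in H^0(X,\omega_X^{1-p})$, and we set
\[
  U=\{\det\xi\neq0\}\subseteq X .
\]
Given \'etale coordinates $x_1,\dots,x_n$, we call a vector field $\partial=\sum c_i\,\partial/\partial x_i$ with $c_i\in k$ \emph{constant}.

\begin{lemma} \label{lem:basic}
\begin{enumerate}[(a)]
\item In coordinates centered at any point, $(x_1\cdots x_n)^{p-1}$ has coefficient $1$ in the expansion of $\det\xi$. In particular, $U\ne\emptyset$, and $\det\xi$ has order at most $p-1$ along every prime divisor.
\item For every one-form $\eta$ and every constant vector field $\partial$,
\begin{equation} \label{eq:cartier}
  \partial^{p-1}\langle\xi(\eta),\partial\rangle=-\langle\eta,\partial\rangle^p .
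\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:xi}, the form $\bigwedge\xi(dx_i)$ differs from $\bigwedge x_i^{p-1}dx_i$ by an exact form, in which the monomial in question cannot occur. This proves (a). Both sides of \eqref{eq:cartier} are $p$-linear in $\eta$, so we may take $\eta=dx_i$. As $\partial^p=0$, the left side is then $\partial^{p-1}(c_ix_i^{p-1}+\partial g)=(p-1)!\,c_i^p=-c_i^p$.
\end{proof}

\noindent
For projective $X$, part (a) says that $\det\xi$ defines an $F$-splitting \cite[Theorem~1.3.8]{BK}.

\begin{lemma}[{cf.\ \cite[Theorem~3.3.6]{AWZ1}}] \label{lem:descent}
Let $\pi\colon X\to Y$ be a morphism of smooth varieties with $\pi_*\cO_X=\cO_Y$ and $R^1\pi_*\cO_X=0$. A Frobenius lifting of $X$ induces one of $Y$, and $\xi_X\circ\pi^*=\pi^*\circ\xi_Y$.
\end{lemma}

\begin{proof}
The sequence $0\to\cO_X\xrightarrow{p}\cO_{\wt X}\to\cO_X\to0$ stays exact after applying $\pi_*$. Hence $\pi_*\cO_{\wt X}$ is the structure sheaf of a flat lifting of $Y$, and $\wt F^*$ acts on it. The last assertion follows from \eqref{eq:xi}.
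\end{proof}

\noindent
The lemma applies to blow-ups with smooth centers and to conic bundles. In both cases we always endow the target with the induced Frobenius lifting.

\section{Subvarieties compatible with a Frobenius lifting} \label{s:compatible}

We keep the notation of \S\ref{s:xi}. Our aim is to show that the center of an $F$-liftable blow-up is very special. The following is a version of \cite[Definition~3.4]{AWZ2} which refers only to $\xi$.

\begin{defin}
A subvariety $Z\subsetneq X$ with ideal $I$ is \emph{compatible} if, at its generic point,
\begin{equation} \label{eq:compatible}
  \xi(df)\in I^{p-1}dI+I^p\Omega\quad\text{for all }f\in I .
\end{equation}
\end{defin}

By $p$-linearity, it suffices to check this on generators of $I$. Thus a prime divisor $B=\{x=0\}$ is compatible if and only if $\xi$ preserves $\Omega(\log B)$ at the generic point of $B$. In that case the determinant $x^{1-p}\det\xi$ of $\xi$ on $\Omega(\log B)$ is regular there, and hence a unit by Lemma~\ref{lem:basic}(a).

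\subsection{Non-free rational curves}

\begin{prop} \label{prop:nonfree}
\begin{enumerate}[(a)]
\item Every rational curve which meets $U$ is free.
\item A prime divisor $B$ is compatible if a dense set of its points lie on non-free rational curves.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J$ be the bundle of $(p-1)$-jets of sections of $\Omega$. Its fiber at $y$ is $\Omega/\fm_y^p\Omega$, and it has a filtration with quotients $S^l\Omega\otimes\Omega$ for $0\le l\le p-1$, the last of which is a subbundle. Taking jets of this order commutes with multiplication by $p$-th powers. So sending $\eta$ to the jet of $\xi(\eta)$ defines a linear map $F^*\Omega\to J$.

Let $f$ be a non-free rational curve. Split $f^*\Omega$ into line bundles, let $a>0$ be the largest degree, and let $P$ be the sum of the summands of degree $a$. Then $F^*P$ is a sum of copies of $\cO(pa)$, while $f^*J/(S^{p-1}P\otimes P)$ is an iterated extension of line bundles of degree less than $pa$. Therefore $F^*P$ maps into $S^{p-1}P\otimes P$. Choose coordinates centered at a point $y=f(t)$ such that $dx_1,\dots,dx_r$ span the fiber $P(t)$. We have shown that
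\begin{equation} \label{eq:jet}
  \xi(dx_i)\in\sum_{j\le r}(x_1,\dots,x_r)^{p-1}dx_j+\fm_y^p\Omega\qquad(i\le r).
\end{equation}
In particular $\det\xi\in\fm_y^{r(p-1)}$, which proves (a).

In (b) we may take $y$ to be a smooth point of $B=\{x=0\}$ near which $\det\xi$ is a unit times $x^j$. Since $j\le p-1$, we get $j=p-1$ and $r=1$. Now \eqref{eq:jet} gives $\det\xi\in(x_1^{p-1})+\fm_y^p$, so $dx$ and $dx_1$ are proportional at $y$, and we may choose $x_1=x$. Thus $\xi(dx)\in(x^{p-1})\,dx+\fm_y^p\Omega$ for a dense set of points $y\in B$. The order of a function along $B$ equals its order at a general point of $B$, and \eqref{eq:compatible} follows.
\end{proof}

\begin{cor} \label{cor:center}
Suppose that $X=\Bl_ZY$, where $Y$ and $Z$ are smooth and $Z$ has codimension $c\geq2$. Then $Z$ is compatible in $Y$.
\end{cor}

\begin{proof}
The exceptional divisor $E$ is covered by lines on which $T_X$ has the quotient $N_{E/X}=\cO(-1)$, so it is compatible. Take coordinates on $Y$ with $I=(x_1,\dots,x_c)$ the ideal of $Z$. At the generic point of $E$, the forms $dx_j/x_j$ ($j\le c$) and $dx_j$ ($j>c$) are a basis of $\Omega(\log E)$. Hence for $i\le c$ the coefficient of $dx_j$ in $\xi(dx_i)=x_i^p\,\xi(dx_i/x_i)$ has order at least $p-1$ along $E$, and at least $p$ if $j>c$. The order along $E$ is the $I$-adic order.
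\end{proof}

\subsection{Smoothness of compatible subvarieties}

Let $Z\subseteq X$ be a subvariety of codimension $c$. Its \emph{Nash blow-up} $\nu\colon Z'\to Z$ is the closure of the set of conormal spaces at smooth points of $Z$, taken in the bundle of $c$-dimensional subspaces of $\Omega$. Let $\cN\subseteq\nu^*\Omega$ be the tautological subbundle.

\begin{lemma} \label{lem:nash}
If $Z$ is compatible, then $\nu$ is finite and unramified, and $Z$ is smooth at every point which has only one preimage in $Z'$.
\end{lemma}

\begin{proof}
We work in coordinates near $z\in Z$, and let constant vector fields $\partial$ act on the coefficients of forms. The maps $\partial^j\xi\colon\Omega\to\Omega$ are $p$-linear, so they act on $\nu^*\Omega$. We have
\begin{equation} \label{eq:nash}
  \partial^{p-2}\xi(\cN)=0\qquad\text{and}\qquad\partial^{p-1}\xi(\cN)\subseteq\cN .
\end{equation}
Indeed, this holds at the generic point of $Z'$ by \eqref{eq:compatible} and the Leibniz rule, and $Z'$ is integral.

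Let $N\subseteq\Omega(z)$ be a point of $\nu^{-1}(z)$. The covectors $\partial^{p-1}\xi(\eta)$, for $\eta\in N$ and $\partial$ constant, lie in $N$. They span $N$, because by \eqref{eq:cartier} a vector annihilating all of them annihilates $N$. A tangent vector to $\nu^{-1}(z)$ at $N$ is a deformation $N_\varepsilon\subseteq\Omega(z)\otimes k[\varepsilon]$ of $N$, where $\varepsilon^2=0$, which is stable under all $\partial^{p-1}\xi$. These $p$-linear maps kill multiples of $\varepsilon$, so $N_\varepsilon$ contains the above covectors, and $N_\varepsilon=N\otimes k[\varepsilon]$. Thus the proper map $\nu$ is unramified, and hence finite.

If $z$ has one preimage, then $\nu$ is an isomorphism near $z$ by Nakayama's lemma. So every element of $N$ is the value of a local form $\eta$ on $X$ with $\eta|_Z\in\cN$. The function $g=\partial^{p-2}\langle\xi(\eta),\partial\rangle$ vanishes on $Z$ by \eqref{eq:nash}, and $\partial g=-\langle\eta,\partial\rangle^p$ by \eqref{eq:cartier}. If $\partial$ lies in the Zariski tangent space $T_zZ$, then $\partial g(z)=0$. Therefore $T_zZ$ annihilates $N$, and $\dim T_zZ\le n-c$.
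\end{proof}

\noindent
Note that this proof applies to any $p$-linear map $\xi$ satisfying \eqref{eq:cartier}.

\subsection{Compatible subvarieties of toric varieties}

\begin{thm} \label{thm:toric}
Let $Y$ be a smooth projective toric variety with an arbitrary Frobenius lifting, and let $Z$ be a compatible subvariety. Then some automorphism of $Y$ carries $Z$ to the closure of a torus orbit.
\end{thm}

\begin{proof}
Let $L_1,\dots,L_\rho$ be a basis of $\Pic Y$, and consider the $\GG_m^\rho$-torsor
\[
  \wh Y=\Spec_Y\bigoplus_{a\in\ZZ^\rho}L_1^{a_1}\otimes\dots\otimes L_\rho^{a_\rho}.
\]
By \cite{Cox}, the $\Pic Y$-graded ring $R=\cO(\wh Y)$ is a polynomial ring $k[x_1,\dots,x_s]$ on the equations of the toric divisors. Moreover, $\wh Y$ is open in $\Aff^s$, and its complement, which is cut out by the graded piece of any very ample degree, has codimension at least two. Taking degrees with respect to a polarization gives a $\ZZ$-grading of $R$ with $\deg x_i>0$.

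Since $H^2(Y,\cO_Y)=H^1(Y,\cO_Y)=0$, the bundles $L_i$ and the canonical isomorphisms $F^*L_i\isom L_i^p$ lift to $\wt Y$. This gives a Frobenius lifting of $\wh Y$ over that of $Y$. Its map $\xi$ extends to $\Aff^s$ by normality, and still satisfies \eqref{eq:cartier}. Let $\wh Z=\Spec R/I$ be the closure of the preimage of $Z$. Pulling back \eqref{eq:compatible} shows that $\wh Z$ is compatible.

By Lemma~\ref{lem:nash}, the Nash blow-up of $\wh Z$ is $\Spec A$ for a domain $A$ finite over $R/I$. The action of $\GG_m$ on $\wh Z$ lifts to the Nash blow-up, so $A$ is graded. Finiteness forces $A_{<0}=0$ and $A_0=k$, so $A/R_+A$ is local. The origin thus has one preimage, and $\wh Z$ is smooth there by the same lemma.

Consequently $I$ contains $\Pic Y$-homogeneous elements $f_1,\dots,f_c$, with $c=\operatorname{codim}Z$, which are independent in $R_+/R_+^2$. Complete them to a homogeneous basis $f_1,\dots,f_s$ of this space. The $f_i$ generate the algebra $R$ and have, up to order, the same degrees as the $x_i$. Also $I=(f_1,\dots,f_c)$, as both ideals are prime of height $c$. So a graded automorphism of $R$ takes $I$ to an ideal generated by variables. It preserves $\wh Y$ and descends to the required automorphism of $Y$.
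\end{proof}

Combining this with Corollary~\ref{cor:center}, we obtain the following.

\begin{cor} \label{cor:toric-blowup}
An $F$-liftable blow-up of a smooth projective toric variety along a smooth subvariety is toric. \qed
\end{cor}

\section{$F$-liftability of conic bundles} \label{s:conic}

We next treat fibrations of relative dimension one, starting with smooth ones. Let $\pi\colon X\to S$ be a smooth morphism of smooth projective varieties with fibers $\PP^1$. Fix a Frobenius lifting of $X$ and put $m=p-1$. By Lemma~\ref{lem:descent}, $\xi$ acts on the quotient $\omega_{X/S}$ of $\Omega$. This defines a section $\sigma$ of $\omega_{X/S}^{-m}$ with
\begin{equation} \label{eq:sigma}
  \det\xi_X=\sigma\cdot\pi^*\det\xi_S .
\end{equation}
In a fiber coordinate $t$ centered at any point, $\sigma=t^{m}+\partial g/\partial t$ by \eqref{eq:xi}, and $t^m$ does not occur in a derivative. Hence \emph{the restriction of $\sigma$ to any fiber has zeros of order at most $m$}.

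\begin{prop} \label{prop:p1}
After a finite \'etale Galois base change, $\pi$ has two disjoint sections, and so takes the form $\PP(\cO\oplus L)$ for a line bundle $L$.
\end{prop}

\begin{proof}
The divisor $D$ of $\sigma$ is finite and flat of degree $2m$ over $S$, and its components are separable over $S$ since $m<p$. Let $S'$ be the normalization of $S$ in a finite Galois extension which splits them. Over $S'$ the divisor $D$ becomes a sum of sections $\Gamma_1+\dots+\Gamma_{2m}$, none repeated more than $m$ times. Write $X\times_SS'=\PP(E)$, and let $L_i\subseteq E$ be the line subbundle corresponding to $\Gamma_i$. From $\cO(\Gamma_i)=\cO(1)\otimes\det E\otimes L_i^{-1}$ and $\omega_{\PP(E)/S'}^{-1}=\cO(2)\otimes\det E$ we get
\[
  L_1\otimes\dots\otimes L_{2m}\isom(\det E)^m .
\]

Call a partition of the indices into $m$ pairs $\{i,j\}$ a \emph{matching} if $\Gamma_i\neq\Gamma_j$ for each pair. For a matching, the product of the $m$ nonzero maps $L_i\otimes L_j\to\det E$ is a nonzero function on the projective variety $S'$, so it vanishes nowhere. Therefore \emph{matched sections are disjoint}. Note that any list of $2l$ objects, none repeated more than $l$ times, has a matching: place equal objects consecutively and pair $i$ with $i+l$.

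Suppose that exactly one section $\Gamma$ occurs $m$ times. It is Galois invariant, hence defined over $S$, and it is matched with all the others. So $D-m\Gamma$ lies in the affine line bundle $X\setminus\Gamma$, where it has local equations $t^m+a_1t^{m-1}+\dots+a_m$. Its barycenter $t=-a_1/m$ is a well-defined section disjoint from $\Gamma$.

Otherwise, two sections occur $m$ times, or none does. In both cases every pair of distinct sections belongs to a matching, so distinct sections are disjoint. The pullback of $D_{\rm red}$ is the sum of the distinct sections. Hence $D_{\rm red}\to S$ is finite \'etale of degree at least two, and a Galois cover splitting it does the job.
\end{proof}

\begin{prop} \label{prop:conic}
Let $\pi\colon X\to S$ be a conic bundle from a smooth projective $F$-liftable threefold to a smooth toric surface. If all curves contracted by $\pi$ are numerically proportional, then $\pi$ is smooth.
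\end{prop}

\begin{proof}
The lines in singular fibers have anticanonical degree one, so they are not free. By Proposition~\ref{prop:nonfree}(a), the general fiber is smooth. Suppose that the discriminant divisor has a component $C$. Choose coordinates $x,y$ on $S$ near the generic point of $C$, with $C=\{x=0\}$.

The divisor $B=\pi^*C$ is irreducible, because each of its components has degree zero on all contracted curves and is thus a union of fibers. It is also reduced. Otherwise $X$ would have a local equation $u\ell^2+xq=0$ with $\ell$ linear and $q$ quadratic, and would be singular at $x=\ell=q=0$. By Proposition~\ref{prop:nonfree}(b), $B$ is compatible.

Let $a\ge0$ be the order along $B$ of $\alpha=\pi^*(\frac{dx}x\wedge dy)$, viewed as a section of $\Omega_X^2(\log B)$. In the equality
\[
  \xi(\alpha)=\pi^*(x^{1-p}\det\xi_S)\cdot\alpha
\]
the left side has order at least $pa$, and the right side has order at most $a$ by Lemma~\ref{lem:basic}(a). So $a=0$, that is, $\pi^*\Omega^1_S(\log C)$ is a subbundle of $\Omega(\log B)$ at the generic point of $B$. This has two consequences. First, $C$ is compatible, so $C\isom\PP^1$ by Theorem~\ref{thm:toric}. Second, $\pi$ is smooth at the generic point of $B$, so the generic fiber of $B\to C$ is geometrically a pair of distinct lines. As $B$ is irreducible, these lines are conjugate over a separable quadratic extension $K$ of $k(C)$.

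The nodes of the fibers define a section $C\to B$. At a general node, $B$ has two smooth branches with distinct tangent planes, one through each line. Hence, if $B'$ is the Nash blow-up of $B$, the generic fiber of $C\times_BB'\to C$ is $\Spec K$. By Lemma~\ref{lem:nash}, its closure is an integral curve which is finite and unramified of degree two over $\PP^1$. This is impossible.
\end{proof}

\section{$F$-liftability of surfaces} \label{s:surfaces}

We can now prove the first half of Theorem~\ref{thmi:main}. For curves it is clear: the section $\det\xi\neq0$ of $\omega^{1-p}$ forces the genus to be at most one.

\begin{thm} \label{thm:surfaces}
A smooth projective $F$-liftable surface $X$ is one of the following:
\begin{enumerate}[(i)]
\item an \'etale Galois quotient of an ordinary abelian surface,
\item a $\PP^1$-bundle over an ordinary elliptic curve, which becomes $\PP(\cO\oplus L)$ over a finite \'etale Galois cover of that curve,
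\item a toric surface.
\end{enumerate}
\end{thm}

\noindent
The Albanese morphism of $\PP(\cO\oplus L)$ in (ii) is the projection, which is a toric fibration. So Conjecture~\ref{conj} holds in each case.

\begin{proof}
By \cite[Theorem~2]{MS}, a smooth projective $F$-liftable variety with torsion canonical class has a finite \'etale Galois cover by an ordinary abelian variety. We may therefore assume that $\det\xi$ has a zero. Then all plurigenera vanish, so $X$ is ruled. Thus $X$ is $\PP^2$, or it arises by successive point blow-ups from a $\PP^1$-bundle $P\to C$. By Lemma~\ref{lem:descent}, the curve $C$ and all the intermediate surfaces are $F$-liftable.

If $C\isom\PP^1$, then $P$ is toric, and so is $X$ by Corollary~\ref{cor:toric-blowup}. Otherwise $C$ is elliptic, and it is ordinary because it is $F$-split. Since $\det\xi_C$ has no zeros, \eqref{eq:sigma} shows that $\det\xi_P$ has order at most $p-1$ at every point. At a compatible point it would have order at least $2(p-1)$. Hence $X=P$ by Corollary~\ref{cor:center}, and Proposition~\ref{prop:p1} gives (ii).
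\end{proof}

\section{Fano threefolds} \label{s:fano}

This section proves the second half of Theorem~\ref{thmi:main}. Fano varieties are assumed smooth.

\begin{thm} \label{thm:fano3}
Every $F$-liftable Fano threefold is toric.
\end{thm}

The induction starts from the following result, whose proof we postpone to \S\ref{ss:rank-one}.

\begin{thm} \label{thm:rank-one}
An $F$-liftable Fano variety of Picard rank one is a projective space.
\end{thm}

\begin{lemma} \label{lem:pi1}
An $F$-liftable Fano variety $X$ is simply connected, and $\Pic X$ is torsion-free.
\end{lemma}

\begin{proof}
The variety $X$ and its connected finite \'etale covers are $F$-split Fano varieties, so they satisfy Kodaira vanishing \cite[Theorem~1.2.9]{BK}. They all have $\chi(\cO)=1$, so the covers have degree one. For a torsion line bundle $L$ we get $h^0(L)=\chi(L)=1$, so $L$ is trivial.
\end{proof}

\subsection{Reduction to Picard rank one}

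We use the following part of Mori theory, which holds in every characteristic; see also \cite[\S3]{AT}.

\begin{thm}[{\cite[Theorem~1.2]{Mori82}, \cite[Theorem~1.1]{Kollar91}}] \label{thm:rays}
The cone of curves of a Fano threefold $X$ is spanned by finitely many extremal rays. Each ray $R$ has a contraction $\pi\colon X\to Y$ onto a projective variety with $\rho(Y)=\rho(X)-1$, of one of three types:
\begin{itemize}
\item[(E)] $\pi$ is birational, its exceptional locus is a prime divisor $E$ with $E\cdot R<0$, and either $\pi(E)$ is a point or $\pi$ is the blow-up of a smooth threefold along a smooth curve;
\item[(C)] $\pi$ is a conic bundle over a smooth surface;
\item[(D)] $\dim Y\le1$.
\end{itemize}
\end{thm}

\begin{lemma}[cf.\ \cite{MM}] \label{lem:ray}
If $\rho(X)\ge2$, then one of these contractions is a conic bundle, or the blow-up of a Fano threefold along a smooth curve.
\end{lemma}

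\begin{proof}
Suppose not. If a ray $R$ gives the blow-up $\pi$ of a curve, then $Y$ is not Fano. Since $-\pi^*K_Y=-K_X+E$, Kleiman's criterion yields a second ray $R'$ with $E\cdot R'<0$. The curves of $R'$ lie in $E$, so $R'$ is of type (E) with the same exceptional divisor. It cannot contract $E$ to a point, as $E$ contains curves of $R$. Thus $E$ has two rulings, and their fibers span its cone of curves.

It follows that for every ray of type (E), each curve $\gamma\subseteq E$ is numerically a non-negative combination of $E$-negative curves which move in $E$. (This is clear when $\pi(E)$ is a point.) So $E\cdot\gamma<0$, while $E'\cdot\gamma\ge0$ for every prime divisor $E'\neq E$. Hence distinct exceptional divisors are disjoint, and their sum is negative on each ray of type (E).

An effective divisor cannot be negative on all curves, so some ray is of type (D). Then $\rho(X)=2$ and $X$ maps onto a curve. The fibers of the other contraction are finite over this curve, so they have dimension at most one. That contraction is therefore the blow-up of a curve. By the first paragraph there are two rays of type (E), a contradiction.
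\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano3} (assuming Theorem~\ref{thm:rank-one})]
We use induction on $\rho(X)$, and may assume $\rho(X)\geq2$. Let $\pi\colon X\to Y$ be given by Lemma~\ref{lem:ray}. By Lemma~\ref{lem:descent}, $Y$ is $F$-liftable. If $\pi$ is a blow-up, then $Y$ is toric by induction, and $X$ is toric by Corollary~\ref{cor:toric-blowup}. If $\pi$ is a conic bundle, then the surface $Y$ is simply connected because $X$ is, so it is toric by Theorem~\ref{thm:surfaces}. Propositions~\ref{prop:conic} and~\ref{prop:p1} now give $X\isom\PP_Y(\cO\oplus L)$, which is toric.
\end{proof}

\subsection{Picard rank one} \label{ss:rank-one}

Degrees of curves are taken with respect to $-K_X$.

\begin{thm}[{Mori \cite[\S3]{Mori79}, see also \cite[V.3]{Kollar96}}] \label{thm:mori}
Let $x$ be a point of a Fano variety $X$ of dimension $n$. If all rational curves of minimal degree through $x$ are very free, then $X\isom\PP^n$.
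\end{thm}

\begin{remark}
The hypothesis is often imposed on all rational curves through $x$, but Mori's proof uses only the minimal ones. Let us recall how it goes. These curves have degree at most $n+1$ by bend and break, so $f^*T_X\isom\cO(2)\oplus\cO(1)^{n-1}$. A component of their moduli space, with a marked point at $x$, is then smooth, proper, and \'etale over $\PP(T_xX)$, hence isomorphic to it. The universal family is the blow-up of $\PP^n$ at a point. Evaluation contracts the exceptional divisor and is \'etale elsewhere, so it induces an \'etale map $\PP^n\to X$, which is an isomorphism.
\end{remark}

We also need fixed vectors. Let $\varphi$ be a $p$-linear endomorphism of a vector bundle $E$ of rank $r$. The equation $\varphi(v)=v$ defines a closed subscheme $E^\varphi$ of the total space, which is \'etale over the base by the Jacobian criterion. Where $\det\varphi$ is a unit, $E^\varphi$ is an $\FF_p$-local system of rank $r$, and $E^\varphi\otimes\cO=E$ in the \'etale topology \cite[\S1]{Katz}.

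\begin{proof}[Proof of Theorem~\ref{thm:rank-one}]
Let $X$ be the variety in question, and put $V=\Omega^\xi$. A Fano variety is covered by rational curves; let $d$ be the least degree of one which meets $U$. A free curve can be deformed to meet $U$, so all free curves have degree at least $d$. By Theorem~\ref{thm:mori}, it suffices to show that every curve $f_0$ of degree $d$ meeting $U$ is very free. Suppose that $f_0$ is not. It is free by Proposition~\ref{prop:nonfree}(a). Let $M$ be its connected component in the scheme of free maps $\PP^1\to X$. Both $M$ and the evaluation map $e\colon\PP^1\times M\to X$ are smooth \cite[II.3.5.4]{Kollar96}.

\medskip
\textbf{Step 1: a finite cover of $X$.}
For $f\in M$ meeting $U$, the bundle $f^*\Omega$ is the sum of its \emph{trivial part} $H^0(f^*\Omega)\otimes\cO$ and of negative line bundles. The map $\xi$ is injective on $H^0(f^*\Omega)$, so this space has a basis of fixed sections. Fixed sections are the same as lifts of $f$ to $V$. In particular $f_0$ lifts to the complement $V^\circ$ of the zero section, which is open and closed in $V$. The map $\Hom(\PP^1,V^\circ)\to\Hom(\PP^1,X)$ is \'etale, hence open. So $b=h^0(f^*\Omega)$ is positive for general $f\in M$.

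For general $(t,f)$, the fixed sections of $f^*\Omega$ determine a $b$-dimensional $\FF_p$-subspace of the fiber $V_{f(t)}$. Such subspaces are parametrized by a finite \'etale cover of $U$, so we get a rational map from $\PP^1\times M$ to a connected component $U'$ of that cover. Let $X'$ be the normalization of $X$ in $k(U')$. As $\PP^1\times M$ is normal, $e$ factors through a dominant morphism $e'\colon\PP^1\times M\to X'$. By construction, $e'$ is invariant under reparametrization of $\PP^1$.

\medskip
\textbf{Step 2: the cover is trivial.}
By purity of the branch locus and Lemma~\ref{lem:pi1}, it is enough to show that $X'\to X$ is \'etale over a general point $y$ of each prime divisor $B$. If $B$ is compatible, then $\Omega(\log B)^\xi$ extends the local system $V|_U$ over the generic point of $B$, and we are done.

Otherwise $y$ lies on no non-free curve, by Proposition~\ref{prop:nonfree}(b). Let $y'\in X'$ lie over $y$. It is a smooth point of $X'$, and $e$ is smooth, so it suffices to show that $y'$ is in the image of $e'$. Choose a smooth pointed curve $(T,0)$ and a map $T\setminus\{0\}\to\PP^1\times M$ whose image in $X'$ tends to $y'$. Complete this family of marked rational curves to a smooth surface $\Sigma$, projective over $T$, with a section and a morphism $h\colon\Sigma\to X$.

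The central fiber is a connected union of smooth rational curves, of total degree $d$, and its image contains $y$. So $y\in h(C)$ for some component $C$ not contracted by $h$. Then $h|_C$ is free, and has degree at least $d$. It follows that $C$ has multiplicity one and that $h$ contracts the other components. A reducible fiber of a ruled surface always contains a $(-1)$-curve other than a given component of multiplicity one. We may thus blow down all components except $C$, after which $\Sigma\isom\PP^1\times T$ near $0$. Since $h|_C$ is free, our map extends, after reparametrization, to $T\to\PP^1\times M$. The image of $0$ is sent to $y'$ by $e'$.

\medskip
\textbf{Step 3: a global fixed form.}
Since $U'=U$, we have a local subsystem of $V|_U$ of rank $b$. Let $\cW\subseteq\Omega$ be the saturated subsheaf which it spans. This sheaf is $\xi$-stable, and it is a subbundle over an open set $X^\circ$ whose complement has codimension at least two. A general $f\in M$ lands in $X^\circ$, and $f^*\cW$ is the trivial part of $f^*\Omega$.

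The divisor of $\det(\xi|_\cW)$ is therefore effective and of degree zero on $f$. As $\rho(X)=1$, it is zero. So $\cW^\xi$ is a local system on $X^\circ$, and it is constant by purity and Lemma~\ref{lem:pi1}. We obtain a nonzero fixed form $\eta$ on $X^\circ$, which extends to $X$. By \eqref{eq:xi}, the form $\eta=\xi(\eta)$ is closed and fixed by the Cartier operator. The group of such forms is isomorphic to the $p$-torsion of $\Pic X$ \cite[III.4.14]{Milne}, which is zero by Lemma~\ref{lem:pi1}. This contradiction completes the proof.
\end{proof}

\end{document}
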